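\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Bary}{Bary}
\DeclareMathOperator{\osc}{osc}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\title{Convexity and Uniform Asymptotics for the\\ Hyperbolic Equivariants of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobs attached to a rational map $f$ of degree $d\geq 2$, with lift $F$, a function $R_F$ on hyperbolic space, and showed over $\CC$ that $d^{-n}R_{F^n}$ converges locally uniformly. We prove, over $\RR$ and $\CC$, that the derivatives of these functions converge exponentially fast on the whole space, with constants independent of $f$. For $d\geq3$ we obtain the optimal rate, which is $(1-1/d)^n$. The same estimate gives equidistribution towards the measure of maximal entropy uniformly over all maps of degree $d$. We also show that over $\CC$ the function $R_F$ is strictly convex, so that it has a unique minimizer, as Jacobs expected. For a fixed map, the minimizers for $f^n$ converge at the optimal speed $d^{-n}$.
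\end{abstract}

\section{Introduction}

In this paper we study the Archimedean counterpart, introduced by Jacobs \cite{Ja}, of Rumely's resultant function \cite{Ru}. Let $K=\RR$ or $\CC$, and let $\hh_K=\SL_2(K)/\SU_2(K)$, where $\SU_2(\RR)=\mathrm{SO}(2)$. This is hyperbolic space of dimension $[K:\RR]+1$; we write $\rho$ for its distance and $o$ for the class of the identity. Given $f\in K(z)$ of degree $d\geq2$ and a homogeneous lift $F:K^2\to K^2$, put
\[
R_F([\gamma])=\int_{S_K}\log\|\gamma^{-1}F(\gamma z)\|\,d\sigma_K(z),
\]
where $\sigma_K$ is the uniform probability measure on the unit sphere $S_K\subseteq K^2$. The set of minimizers of $R_F$ is denoted by $\Min(f)$.

Jacobs proved that $R_F$ is smooth, proper and subharmonic. For $K=\CC$ he also proved that $d^{-n}R_{F^n}$ converges locally uniformly, and that the sets $\Min(f^n)$ converge to the conformal barycenter of the measure of maximal entropy $\mu_f$. He expected $\Min(f)$ to be a single point \cite[\S3.3]{Ja}. Our first result confirms this.

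\begin{thm}\label{thm:convex}
If $K=\CC$, the Hessian of $R_F$ is everywhere positive definite, and so $\Min(f)$ is a single point. If $K=\RR$, the function $R_F$ need not be convex.
\end{thm}

To describe the asymptotics over both fields, let $G_F=\lim d^{-n}\log\|F^n\|$ be the escape rate function and set
\[
\Gamma_F([\gamma])=\int_{S_K}G_F(\gamma z)\,d\sigma_K(z).
\]

\begin{thm}\label{thm:fixed}
Let $K=\RR$ or $\CC$. The function $\Gamma_F$ has positive definite Hessian and a unique minimizer $b_f$, which equals $\Bary(\mu_f)$ when $K=\CC$. For large $n$ the set $\Min(f^n)$ is a single point $\xi_n$, and
\[
\rho(\xi_n,b_f)=O(d^{-n}).
\]
For $f(z)=z^d+c$ with $c>0$ large, $d^n\rho(\xi_n,b_f)$ has a positive limit.
\end{thm}

These two theorems have short proofs. The constant obtained in the second depends on $f$, and the proof gives no control as $f$ degenerates. Our main result removes this dependence. Put
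\[
\lambda=1-\frac1d\quad\text{if }d\geq3,
\]
and if $d=2$ let $\lambda$ be any fixed number in $(2^{-1/2},1)$. For $p\geq1$ let
\[
B_{n,p}=\sup_{f}\ \sup_{x\in\hh_K}\bigl|\nabla^p\bigl(d^{-n}R_{F^n}-\Gamma_F\bigr)(x)\bigr|,
\]
where $f$ ranges over \emph{all} maps of degree $d$ in $K(z)$. Rescaling $F$ changes these functions only by additive constants, so the lift plays no role.

\begin{thm}\label{thm:uniform}
Let $K=\RR$ or $\CC$. There is a constant $C=C(d,\lambda,p)$ such that $B_{n,p}\leq C\lambda^n$ for all $n\geq1$. For $d\geq3$ the rate is optimal:
\[
\tfrac12(1-1/d)^n\leq B_{n,1}\leq C(1-1/d)^n .
\]
For $d=2$ we have $B_{n,1}\geq\frac12\,2^{-2n/3}$ whenever $3$ divides $n$.
\end{thm}

For $d=2$ we do not determine the optimal exponential rate; the theorem places it between $2^{-2/3}$ and $2^{-1/2}$. The next corollary records two consequences. Here $\omega$ is the Fubini--Study form of mass one.

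\begin{cor}\label{cor:main}
There is a constant $C=C(d,\lambda)$ with the following properties.
\begin{enumerate}
\item Let $\sigma_f>0$ be the least eigenvalue of the Hessian of $\Gamma_F$ at $b_f$. If $C\lambda^n\leq\sigma_f$, then $\Min(f^n)$ lies within distance $C\lambda^n/\sigma_f$ of $b_f$.
\item For every $f\in\CC(z)$ of degree $d$ and every $\phi\in\mathcal C^2(\PP^1(\CC))$,
\[
\Bigl|\int\phi\;d^{-n}(f^n)^*\omega-\int\phi\,d\mu_f\Bigr|\leq C\lambda^n\|\phi\|_{\mathcal C^2}.
\]
For $d\geq3$ this rate is optimal.
\end{enumerate}
\end{cor}

For a fixed map, the speed of equidistribution has been studied in \cite{DO,DS,HJ}, with constants that depend on the map. Fletcher and Krishtal \cite{FK} show that the related Sobolev mixing constants are unbounded on moduli space. The behavior of $\mu_f$ under degeneration was studied by DeMarco \cite{De2} and DeMarco--Faber \cite{DF}. The work closest to Theorem~\ref{thm:uniform} is that of Kiwi and Nie \cite{KN}. They answered a question of DeMarco by proving, among other things, that $\mu_f$ extends continuously to the space that resolves the indeterminacy of all the iterate maps $f\mapsto f^n\in\PP^{2d^n+1}$. Since $(f^n)^*\omega$ extends continuously to $\PP^{2d^n+1}$, Corollary~\ref{cor:main}(2) is a quantitative form of that statement. We know of no earlier rate that is independent of $f$.

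The proof of Theorem~\ref{thm:uniform} imitates the orbit of a point of the Berkovich line, together with its local degrees. The special role of the times at which the map is fully ramified already appears, for degenerating sequences, in \cite{KN}. The use of barycenters of push-forward measures as a substitute for the Berkovich action is due to Luo \cite{Lu}. Here these ideas are applied to a single complex map, with explicit errors. The convexity argument is of Kempf--Ness type \cite{KeN}, and the integral defining $R_F$ is known as a K\"ahler potential on spaces of rational maps (see \cite{Ba} for degree one).

Section~\ref{sect:bg} fixes notation, and Section~\ref{sect:convex} proves Theorem~\ref{thm:convex}. Section~\ref{sect:fixed} treats the asymptotics of a fixed map, and Section~\ref{sect:uniform} proves the uniform upper bounds. The lower bounds come from two explicit families, which are examined in Section~\ref{sect:sharp}.

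\section{Background and Notation}\label{sect:bg}

\subsection{Norms and Measures}

We regard $\hh_\RR$ as a subspace of $\hh_\CC$. The unit speed geodesics of $\hh_K$ are the curves $A\mapsto[\gamma\eta_A]$, where $\gamma\in\SL_2(K)$ and $\eta_A=\mathrm{diag}(e^{A/2},e^{-A/2})$. We use the same letter for a point of $\PP^1=\PP^1(\CC)$ and a lift of it to $\CC^2$. A point $x=[\gamma]\in\hh_\CC$ determines a norm and a chordal metric,
\[
\|z\|_x=\|\gamma^{-1}z\|,\qquad [z,w]_x=\frac{|z\wedge w|}{\|z\|_x\|w\|_x}\leq1 .
\]
The function $\beta_{x,y}(z)=\log(\|z\|_x/\|z\|_y)$ on $\PP^1$ has range $[-\frac12\rho(x,y),\frac12\rho(x,y)]$. Writing $\osc=\sup-\inf$, we therefore have $\osc\beta_{x,y}=\rho(x,y)$.

Let $\omega_K$ be the image of $\sigma_K$ in $\PP^1(K)$. For $x=[\gamma]\in\hh_K$ put
\[
\omega_{K,x}=\gamma_*\omega_K=e^{2[K:\RR]\beta_{o,x}}\,\omega_K,
\]
and abbreviate $\omega_{\CC,x}$ to $\omega_x$. Under $\omega_x$ the function $[z,\cdot]_x^2$ is uniformly distributed on $[0,1]$. Hence
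\begin{equation}\label{eq:mean}
\int\log[z,a]_x\,d\omega_x(a)=-\tfrac12\qquad\text{for every }z.
\end{equation}

\subsection{Conformal Barycenters}

Let $\theta$ be a non-atomic probability measure on $\PP^1$. By Douady and Earle \cite{DE}, the function $h_\theta(x)=\int\beta_{x,o}\,d\theta$ is proper on $\hh_\CC$ and has a unique minimizer $x=\Bary(\theta)$. Viewed on the round sphere determined by this $x$, the measure $\theta$ has its center of mass at the origin. Equivalently, $\int[z,a]_x^2\,d\theta(z)=\frac12$ for every $a$. It follows that
\begin{equation}\label{eq:third}
\theta\{z:[z,a]_x\geq\tfrac12\}\geq\tfrac13\qquad\text{for every }a.
\end{equation}

\subsection{Expressing $R_{F^n}$}

Define functions on $\PP^1$ by
\[
\varphi=\log\|F\|-d\log\|\cdot\|,\qquad g=G_F-\log\|\cdot\|=\sum_{j\geq0}d^{-j-1}\varphi\circ f^j .
\]
We use the following standard facts (see \cite{De1}). The function $g$ is continuous, $dd^cg=\mu_f-\omega$, and $\mu_f$ has no atoms. Moreover $G_F(z)=\int\log|z\wedge w|\,d\mu_f(w)+\mathrm{const}$, where $w$ is a lift of norm one.

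A change of variables gives $R_F(x)=\int(\log\|Fz\|_x-d\log\|z\|_x)\,d\omega_{K,x}(z)$. Apply this to $F^n$, and use $\log\|\cdot\|_x=G_F-g-\beta_{o,x}$ and $G_F\circ F^n=d^nG_F$. The result is the exact formula
\begin{equation}\label{eq:exact}
R_{F^n}=d^n\Gamma_F-V_n,\qquad V_n(x)=\int(g+\beta_{o,x})\circ f^n\cdot e^{2[K:\RR]\beta_{o,x}}\,d\omega_K .
\end{equation}

\section{Convexity of $R_F$}\label{sect:convex}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $K=\CC$. After a conjugation, it suffices to study $A\mapsto R_F([\eta_A])$ at $A=0$. For $\tau\in\CC$ and $z\in S_\CC$, the vector $\Phi_\tau(z)=\eta_\tau^{-1}F(\eta_\tau z)$ is nonzero and holomorphic in $\tau$. Since $\eta_\tau$ is unitary for imaginary $\tau$, the function $R_F([\eta_\tau])$ depends only on $A=\operatorname{Re}\tau$. Thus $\partial_A^2=4\partial_\tau\partial_{\bar\tau}$ on this function. As $\Phi_\tau$ lifts $e^{-\tau}f(e^\tau w)$, we find
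\[
\partial_A^2R_F([\eta_A])\big|_{A=0}
=2\int_{S_\CC}\frac{|\Phi_\tau\wedge\partial_\tau\Phi_\tau|^2}{\|\Phi_\tau\|^4}\bigg|_{\tau=0}d\sigma_\CC
=2\int_{\PP^1}\frac{|wf'(w)-f(w)|^2}{(1+|f(w)|^2)^2}\,\omega .
\]
This vanishes only if $f(w)=cw$, which is impossible for $d\geq2$. Since $R_F$ is proper \cite[\S3.1]{Ja}, it has exactly one minimizer.

Now let $K=\RR$ and $f(w)=w^2/\eps^2-1$. Put $t=e^A$ and $x=[\eta_A]$. For real $w$ we have $\|F(w,1)\|_x=t^{-1/2}|f(w)-it|$, for the obvious lift. The roots of $f(w)=it$ are $\pm\eps(u+iv)$, where $u+iv=\sqrt{1+it}$ and $v>0$. The Poisson formula gives
\[
R_F(x)=c_\eps-\tfrac32A+\log\bigl(\eps^2u^2+(t+\eps v)^2\bigr)=c_\eps+\tfrac12A+\eps\,\frac{2v}{t}+O(\eps^2),
\]
with $c_\eps$ constant, and the error estimate holds locally in $\mathcal C^2$. Now $2v/t=1-t^2/8+O(t^4)$ has negative second derivative in $A$ when $t$ is small. Hence $R_F$ is not convex for small $\eps$.
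\end{proof}

\section{Asymptotic Behavior of a Fixed Map}\label{sect:fixed}

We begin with the limit function.

\begin{lemma}\label{lem:Gamma}
The function $\Gamma_F$ is proper, and along every unit speed geodesic it satisfies $\Gamma_F''>0$ and $|\Gamma_F'''|\leq2\Gamma_F''$. If $K=\CC$, then $\Gamma_F-h_{\mu_f}$ is constant.
\end{lemma}

\begin{proof}
Put $q_\CC(w)=0$ and $q_\RR(w)=2|\operatorname{Im}(w_0\overline{w_1})|$, so that $q_K$ is $\SL_2(K)$-invariant. We claim that
\[
\int_{S_K}\log|z\wedge w|\,d\sigma_K(z)=\tfrac12\log\bigl(\|w\|^2+q_K(w)\bigr)+\mathrm{const}.
\]
For $K=\CC$ this is (\ref{eq:mean}). For $K=\RR$, Jensen's formula evaluates the integral as $\log\max_\pm|w_1\pm iw_0|-\log2$, which gives the claim. Since $\gamma z\wedge w=z\wedge\gamma^{-1}w$, we obtain
\[
\Gamma_F(x)=\tfrac12\int\log\bigl(\|w\|_x^2+q_K(w)\bigr)\,d\mu_f(w)+\mathrm{const}.
\]
So $\Gamma_F\geq h_{\mu_f}+\mathrm{const}$, with equality if $K=\CC$, and $\Gamma_F$ is proper.

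Along a geodesic the integrand has the form $\log(\alpha e^{-A}+q+\alpha'e^A)$ with $\alpha,q,\alpha'\geq0$. Its second and third derivatives are the second and third central moments of a distribution on $\{-1,0,1\}$. The third is therefore at most twice the second in absolute value. The second is positive unless $w$ is an endpoint of the geodesic, and $\mu_f$ gives these two points no mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The assertions about $\Gamma_F$ follow from Lemma~\ref{lem:Gamma}. Being convex and proper, $\Gamma_F$ grows at least linearly, whereas $|V_n(x)|\leq\sup|g|+\frac12\rho(o,x)$. By (\ref{eq:exact}), the sets $\Min(f^n)$ lie in a fixed closed ball about $b_f$ for large $n$.

Differentiating under the integral in (\ref{eq:exact}) shows that each derivative of $V_n$ is bounded on this ball, uniformly in $n$. So for large $n$ the function $R_{F^n}$ is strictly convex on the ball and has a unique minimizer $\xi_n$. It satisfies
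\[
\nabla\Gamma_F(\xi_n)=d^{-n}\nabla V_n(\xi_n).
\]
On the ball we have $|\nabla\Gamma_F(x)|\geq c\rho(x,b_f)$ for some $c>0$. Hence $\rho(\xi_n,b_f)=O(d^{-n})$.

Let $f(z)=z^d+c$ with $c>0$ large. Then $\omega_K$-almost every orbit tends to $\infty$. Indeed, $f$ is hyperbolic with $\infty$ as its only attractor, and at most one real point has a bounded orbit. By dominated convergence, $\nabla V_n$ converges locally uniformly to the gradient $v$ of $x\mapsto\beta_{o,x}(\infty)$, which has length $\frac12$. Therefore $d^n\exp_{b_f}^{-1}(\xi_n)\to(\nabla^2\Gamma_F(b_f))^{-1}v(b_f)\neq0$.
\end{proof}

\section{Uniform Asymptotic Behavior}\label{sect:uniform}

Put $\kappa=d\lambda$, so that $\kappa=d-1$ if $d\geq3$ and $\sqrt2<\kappa<2$ if $d=2$. In this section the positive constants $C,c$ and all implied constants depend only on $d$ and $\kappa$. Our goal is the following estimate.

\begin{prop}\label{prop:key}
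For every $f\in\CC(z)$ of degree $d$ and every $n\geq0$,
\[
\iint|\varphi(f^nz)-\varphi(f^nz')|\,d\omega_K(z)\,d\omega_K(z')\leq C\kappa^n .
\]
\end{prop}

We will attach to $f$ a sequence of points $x_j\in\hh_\CC$ and ``local degrees'' $m_j$. The left side is bounded by a constant times $m_0\cdots m_{n-1}$. If this product is much larger than $\kappa^n$, we show that either $\varphi$ has oscillation $O(\kappa^n)$, or $x_n$ has escaped far from the region in which $\varphi$ varies.

\subsection{Local Degrees}

Fix $f$ and $n$. Let $\theta_j=(f^j)_*\omega_K$ and $x_j=\Bary(\theta_j)$, so that $x_0=o$. We write $\|\cdot\|_j$ and $[\cdot,\cdot]_j$ for the norm and the chordal metric at $x_j$. For a function $u$ on $\PP^1$ and $t\geq0$, put
\[
N_j(u,t)=\iint\bigl(|u(z)-u(z')|-t\bigr)_+\,d\theta_j(z)\,d\theta_j(z').
\]
This quantity is convex and subadditive in the pair $(u,t)$, and it is unchanged when a constant is added to $u$. It satisfies $N_j(u\circ f,t)=N_{j+1}(u,t)$ and $N_j(u,0)\leq\osc u$. Proposition~\ref{prop:key} asserts that $N_n(\varphi,0)\leq C\kappa^n$.

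For $a,b\in\PP^1$ let $u_{ab}(z)=\log|z\wedge a|-\log|z\wedge b|$, which is defined up to an additive constant. Set
\[
T_j(t)=\sup_{a,b}N_j(u_{ab},t).
\]
We write $a_1,\dots,a_d$ for the preimages of $a$ under $f$, repeated with multiplicity. For any ordering of the two fibers,
\begin{equation}\label{eq:pull}
u_{ab}\circ f=\sum_{l=1}^du_{a_lb_l}+\mathrm{const}.
\end{equation}

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item[a)] $T_0(t)\leq C_0e^{-t/2}$ for an absolute constant $C_0\geq1$.
\item[b)] $\int(-\log[z,a]_j-1-t)_+\,d\theta_j(z)\leq3T_j(t)$ for all $a$ and all $t\geq0$.
\item[c)] If $t\geq1$ and $[a,b]_j\leq e^{-4t}$, then $N_j(u_{ab},0)\leq2e^{-2t}+12T_j(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $u_{ab}=\log[\cdot,a]_j-\log[\cdot,b]_j$.

a) We have $|u_{ab}|\leq X:=\max(-\log[\cdot,a]_0,-\log[\cdot,b]_0)$, and $\int e^{X/2}d\omega_K$ is bounded independently of $a$ and $b$. Now use $y_+\leq2e^{y/2}$.

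b) By (\ref{eq:mean}), the function $\log[\cdot,a]_j$ is, up to a constant, the average of $u_{ab}$ against $d\omega_{x_j}(b)$. Hence $N_j(\log[\cdot,a]_j,t)\leq T_j(t)$. Restrict the integration in $z'$ to the set where $[z',a]_j\geq\frac12$, and apply (\ref{eq:third}).

c) The function $s\mapsto\log\max(s,e^{-2t})$ is $e^{2t}$-Lipschitz. Therefore
\[
|u_{ab}(z)|\leq e^{-2t}+(-\log[z,a]_j-2t)_++(-\log[z,b]_j-2t)_+ .
\]
The claim follows from (b), since $2t\geq1+t$ and $N_j(u,0)\leq2\int|u|\,d\theta_j$.
\end{proof}

We now define the local degrees, recursively for $0\leq j\leq n+1$. Start with $D_0=1$. Given $D_j$, put
\[
E_j=D_j\kappa^{-j},\qquad s_j=2\log^+E_j+2(n+2-j)\log(20d),\qquad\Lambda_j=4s_jD_j .
\]
Call a pair $(a,b)$ \emph{$j$-close} if $[a,b]_j\leq e^{-\Lambda_j}$. Let $m_j$ be the least $m\in\{1,\dots,d\}$ with the following property: any two fibers of $f$ can be ordered so that $(a_l,b_l)$ is $j$-close for all $l>m$. Finally, put $D_{j+1}=m_jD_j$.

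\begin{lemma}\label{lem:spread}
For $0\leq j\leq n+1$ we have $T_j(0)\leq CD_j$. If $(a,b)$ is $j$-close, then $N_j(u_{ab},0)\leq C\kappa^j$.
\end{lemma}

\begin{proof}
Put $\tau_j=D_je^{-s_j/2}=\min(D_j,\kappa^j)(20d)^{j-n-2}$, and note that $\tau_{j+1}\geq20d\,\tau_j$. We prove by induction that
\begin{equation}\label{eq:ind}
T_j(sD_j)\leq C_0\bigl(D_je^{-s/2}+2\tau_j\bigr)\qquad\text{for all }s\geq0 .
\end{equation}
The case $j=0$ is Lemma~\ref{lem:tails}(a). Assume (\ref{eq:ind}) for $j$. By Lemma~\ref{lem:tails}(c) with $t=s_jD_j$, every $j$-close pair satisfies
\begin{equation}\label{eq:close}
N_j(u_{ab},0)\leq2\tau_j+36C_0\tau_j\leq38C_0\tau_j .
\end{equation}
In (\ref{eq:pull}), order the fibers so that all but the first $m_j$ pairs are $j$-close. Subadditivity gives
\[
T_{j+1}(sD_{j+1})\leq m_jT_j(sD_j)+38dC_0\tau_j\leq C_0\bigl(D_{j+1}e^{-s/2}+40d\,\tau_j\bigr),
\]
which implies (\ref{eq:ind}) for $j+1$. The lemma follows from (\ref{eq:ind}) with $s=0$ and from (\ref{eq:close}).
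\end{proof}

The next lemma says that $\beta_{y,y'}$ is nearly constant when seen from a distant point.

\begin{lemma}\label{lem:far}
If $j\leq n+1$ and $\rho(x_j,y)-\rho(y,y')\geq2\Lambda_j$, then $N_j(\beta_{y,y'},0)\leq C\kappa^j$.
\end{lemma}

\begin{proof}
By (\ref{eq:mean}), $\beta_{y,y'}$ is, up to a constant, the average of $u_{ab}$ against $d\omega_y(a)\,d\omega_{y'}(b)$. Write $x=x_j$. With $r=\rho(x,y)$ we have
\[
\int e^{\beta_{y,x}}\,d\omega_y=\int_0^1\bigl(e^rt+e^{-r}(1-t)\bigr)^{-1/2}dt\leq2e^{-r/2},
\]
and likewise for $y'$. Moreover
\[
[a,b]_x=[a,b]_y\,e^{\beta_{y,x}(a)+\beta_{y,x}(b)}\leq e^{\beta_{y,x}(a)+\beta_{y',x}(b)+\rho(y,y')/2}.
\]
So the average of $[a,b]_x$ is at most $4e^{\rho(y,y')-\rho(x,y)}\leq4e^{-2\Lambda_j}$. Consequently the pairs that are not $j$-close have measure at most $4e^{-\Lambda_j}$. Lemma~\ref{lem:spread} and convexity now give $N_j(\beta_{y,y'},0)\leq C\kappa^j+CD_je^{-\Lambda_j}\leq C\kappa^j$.
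\end{proof}

\subsection{Large Local Degrees Expand Distances}

Let $\psi_j=\log\|F\|_{j+1}-d\log\|\cdot\|_j$, a function on $\PP^1$.

\begin{lemma}\label{lem:geom}
Let $0\leq i,j,k\leq n$ and $r=\rho(x_i,x_j)$.
\begin{enumerate}
\item[a)] If $m_k=d$, then $\osc\psi_k\leq C\Lambda_k$.
\item[b)] $\rho(x_{i+1},x_{j+1})\geq(m_i+m_j-d)\,r-C(\Lambda_i+\Lambda_j)$.
\item[c)] If $d=m_k=3$ and $m_i,m_j\geq2$, then $\rho(x_{i+1},x_{j+1})\geq2r-C(\Lambda_i+\Lambda_j+\Lambda_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations. The first is:
\begin{itemize}
\item[$(*)$] If $\Omega\subseteq\PP^1$ has diameter at most $e^{-\Lambda_j}$ for $[\cdot,\cdot]_j$, then some fiber of $f$ has at least $m_j$ points outside $\Omega$.
\end{itemize}
Otherwise every fiber would have at least $d-m_j+1$ points in $\Omega$. If $m_j\geq2$, this contradicts the minimality of $m_j$. If $m_j=1$, it forces $\Omega=\PP^1$, which has diameter one.

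For the second, choose lifts so that $P_a(z):=F(z)\wedge a=\prod_l(z\wedge a_l)$, and put $\chi_j(a)=\sum_l\log\|a_l\|_j-\log\|a\|_{j+1}$. Then
\begin{equation}\label{eq:psichi}
\psi_j(z)-\chi_j(a)=\sum_l\log[z,a_l]_j-\log[f(z),a]_{j+1}.
\end{equation}
Integrate against $d\theta_j(z)$. By Lemmas~\ref{lem:tails}(b) and~\ref{lem:spread}, the right side has integral $O(D_j)$ for every $a$. Hence
\begin{equation}\label{eq:chi}
\osc\chi_j\leq CD_j .
\end{equation}

a) Fix $z$. Choosing $a$ with $[f(z),a]_{k+1}=1$ in (\ref{eq:psichi}) gives $\psi_k(z)\leq\sup\chi_k$. By $(*)$ we may instead choose $a$ so that $[z,a_l]_k\geq\frac12e^{-\Lambda_k}$ for all $l$. This gives $\psi_k(z)\geq\inf\chi_k-d(\Lambda_k+1)$. Now use (\ref{eq:chi}).

b) Choose a coordinate $w$ on the source in which $x_i=o$ and $x_j=[\eta_r]$. Up to a bounded error, $\beta_{x_i,x_j}(w)+r/2$ is the length of $\{t\in[0,r]:t\leq\log|w|\}$. Let $\nu_a(t)$ be the number of $l$ with $\log|a_l|<t$. Since
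\[
\chi_i(a)-\chi_j(a)=\sum_l\beta_{x_i,x_j}(a_l)-\beta_{x_{i+1},x_{j+1}}(a),
\]
the bound (\ref{eq:chi}) shows that for all $a$ and $b$,
\begin{equation}\label{eq:count}
\rho(x_{i+1},x_{j+1})\geq\int_0^r\bigl(\nu_a(t)-\nu_b(t)\bigr)\,dt-C(D_i+D_j).
\end{equation}

For $h\in\{i,j,k\}$, let $(v,y)$ be the upper half-space coordinates of $x_h$, so that $\|(w,1)\|_h^2=(|w-v|^2+y^2)/y$. Put $M=(|v|^2+y^2)^{1/2}$ and $t_h=\log M$; thus $t_i=0$ and $t_j=r$. We have $[w,0]_h\leq|w|/(M-|w|)$ for $|w|<M$, and $[w,\infty]_h\leq M/(|w|-M)$ for $|w|>M$. So each of the sets
\[
\{\log|w|\geq t_h+\Lambda_h+2\},\qquad\{\log|w|\leq t_h-\Lambda_h-2\}
\]
has diameter at most $e^{-\Lambda_h}$. By $(*)$ there are points $a^h,b^h$ with
\[
\nu_{a^h}(t)\geq m_h\ \text{ for }t\geq t_h+\Lambda_h+2,\qquad
\nu_{b^h}(t)\leq d-m_h\ \text{ for }t\leq t_h-\Lambda_h-2 .
\]
Take $a=a^i$ and $b=b^j$. Then $\nu_a-\nu_b\geq m_i+m_j-d$ on $I=[\Lambda_i+2,\,r-\Lambda_j-2]$, and (\ref{eq:count}) gives (b).

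c) With the same $a$ and $b$, we have $\nu_a-\nu_b\geq2$ on $I$, except on the interval $J\subseteq I$ where $\nu_a=2$ and $\nu_b=1$. It suffices to show that $J$ has length $O(\Lambda_k)$. Remove $[t_k-\Lambda_k-2,\,t_k+\Lambda_k+2]$ from $J$. On the left piece $\nu_{b^k}=0$, and on the right piece $\nu_{a^k}=3$. So it is enough to prove that an interval on which $\nu_a,\nu_b,\nu_c$ take three distinct constant values has bounded length.

The points $a,b,c$ are then distinct, so we may choose their lifts with $P_a+P_b+P_c=0$. Put $M_a(t)=\log\max_{|w|=e^t}|P_a(w,1)|$, and similarly for $b$ and $c$. At each $t$, the two largest of $M_a,M_b,M_c$ differ by at most $\log2$. By Jensen's formula, $M_a$ is within $d\log2$ of a primitive of $\nu_a$, and likewise for $b$ and $c$. Since the three slopes are distinct integers, any two of these functions are within $\log2$ of each other only on a set of bounded length. This proves the claim.
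\end{proof}

\subsection{Escape}\label{sect:escape}

Let $Q>d$ be a large constant, to be chosen in terms of $d$ and $\kappa$. Throughout this subsection we assume that $E_n>Q$.

Let $k$ be the largest index at which $E_0,\dots,E_{n+1}$ attains its minimum. Then $E_k\leq E_0=1$. Since $E_j/\kappa\leq E_{j+1}\leq2E_j$, we have $E_{n+1}>1$ and $n-k>\log_2Q$. Put
\[
W_j=\frac{D_{k+j}}{D_k},\qquad H=E_k\kappa^n,\qquad\delta=\rho(x_k,x_{k+1}),\qquad\eps=(n+2-k)^2\kappa^{k-n}.
\]
The number $\eps$ is as small as we wish when $Q$ is large. By the choice of $k$,
\begin{equation}\label{eq:W}
W_j>\kappa^j\qquad(1\leq j\leq n+1-k).
\end{equation}
In particular $m_k=W_1=d$. For $j\geq k$ we have $E_j\leq2^{j-k}$, and so $s_j\leq C(n+2-k)$. Since $D_k=H\kappa^{k-n}$, this gives
\begin{equation}\label{eq:errors}
\sum_{j=0}^{n+1-k}\frac{\Lambda_{k+j}}{W_j}\leq C\eps H .
\end{equation}

\begin{lemma}\label{lem:escape}
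There is $c>0$ such that, if $Q$ is large enough and $\delta>H$, then $\rho(x_k,x_{k+j})\geq c\,\delta W_j$ for $j=n-k$ and $j=n+1-k$.
\end{lemma}

\begin{proof}
Write $m_j'=m_{k+j}$ and $r_j=\rho(x_k,x_{k+j})/\delta$, so that $r_1=1$. Put $\eps_j=(\Lambda_k+\Lambda_{k+1}+\Lambda_{k+j})/\delta$. By (\ref{eq:W}) and (\ref{eq:errors}), $\sum_j\eps_j/W_j=O(\eps)$.

Since $m_0'=d$, Lemma~\ref{lem:geom}(b) and the triangle inequality give
\begin{equation}\label{eq:one}
r_{j+1}\geq m_j'r_j-1-C\eps_j .
\end{equation}
Dividing by $W_{j+1}$ and summing, we find for $j\geq J$ that
\begin{equation}\label{eq:sum}
\frac{r_j}{W_j}\geq\frac{r_J}{W_J}-\sum_{i>J}\kappa^{-i}-O(\eps).
\end{equation}
If also $m_1'=d$, we can apply Lemma~\ref{lem:geom}(b) twice, first to the indices $(k,k+j)$ and then to $(k+1,k+j+1)$. This gives
\begin{equation}\label{eq:two}
r_{j+2}\geq m_j'm_{j+1}'r_j-r_2-C(\eps_j+\eps_{j+1}).
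\end{equation}

\emph{The case $d\geq4$.} Take $J=1$ in (\ref{eq:sum}). The main term is $\frac1d-\frac1{(d-1)(d-2)}$, which is positive.

\emph{The case $d=3$.} Here $\kappa=2$, so it suffices to find $J\leq4$ for which $r_J/W_J$ exceeds $2^{-J}$ by a fixed amount. In this paragraph and the next we omit errors of size $O(\eps)$. By (\ref{eq:W}) we have $m_1'\geq2$. Suppose first that $m_2'\geq2$. Parts (c) and (b) of Lemma~\ref{lem:geom} give
\[
r_2+r_3\geq\frac{\rho(x_{k+2},x_{k+3})}{\delta}\geq\frac{2\rho(x_{k+1},x_{k+2})}{\delta}\geq2m_1' .
\]
Together with $r_3\geq m_2'r_2-1$, this yields $(m_2'+1)r_3\geq2m_1'm_2'-1$. As $W_3=3m_1'm_2'$, we obtain $r_3/W_3\geq\frac7{48}>\frac18$.

Suppose instead that $m_2'=1$. Then (\ref{eq:W}) forces $m_1'=3$ and $m_3'\geq2$. By (\ref{eq:one}) we have $r_2\geq2$, and by (\ref{eq:two}) we have $r_4\geq(m_3'-1)r_2$. As $W_4=9m_3'$, we obtain $r_4/W_4\geq\frac19>\frac1{16}$.

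\emph{The case $d=2$.} Since $W_2>\kappa^2>2$, we have $m_1'=2$, and $r_2\geq1-O(\eps)$ by (\ref{eq:one}). Dividing (\ref{eq:two}) by $W_{j+2}$ and summing over even $j$ gives
\[
\frac{r_{2i}}{W_{2i}}\geq r_2\Bigl(\frac14-\sum_{l=2}^i\frac1{W_{2l}}\Bigr)-O(\eps).
\]
Each $W_{2l}$ is a power of two exceeding $\kappa^{2l}$. Hence $W_{2l}\geq2^{l+1}$ for all $l$, and $W_{2l}\geq2^{l+2}$ for $l\geq l_0(\kappa)$. Since $\sum_{l\geq2}2^{-l-1}=\frac14$, the bracket is bounded below by a positive constant. This settles even $j$. For odd $j\geq n-k$, apply (\ref{eq:one}) once more and use $1/W_j\leq\eps$.
\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By (\ref{eq:mean}), $\varphi$ is, up to a constant, the average of $\sum_lu_{a_lb}$ against $d\omega_o(a)\,d\omega_o(b)$. So $N_n(\varphi,0)\leq dT_n(0)\leq CE_n\kappa^n$ by Lemma~\ref{lem:spread}. This proves the proposition if $E_n\leq Q$.

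Assume that $E_n>Q$, and use the notation of Section~\ref{sect:escape}. We have
\[
\varphi=\psi_k+\beta_{x_0,x_{k+1}}\circ f-d\,\beta_{x_0,x_k}.
\]
By Lemma~\ref{lem:geom}(a) and (\ref{eq:errors}), $\osc\psi_k\leq C\Lambda_k\leq CH\leq C\kappa^n$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
N_n(\beta_{x_0,x_k},0)+N_{n+1}(\beta_{x_0,x_{k+1}},0)\leq C\kappa^n .
\end{equation}

We first bound $\rho(x_0,x_k)$. For $j<k$, Lemma~\ref{lem:geom}(b) gives
\[
\rho(x_{j+1},x_k)\geq m_j\,\rho(x_j,x_k)-\delta-C(\Lambda_j+\Lambda_k).
\]
Divide by $D_{j+1}$ and sum over $j<k$. Using $D_j\geq E_k\kappa^j$ and $\Lambda_j/D_j\leq C(n+2)$, we get
\[
\rho(x_0,x_k)\leq C\,\frac{\delta+H}{E_k}+C(n+2)^2 .
\]
Since $H/E_k=\kappa^n$ and $E_k\leq1$, it follows that
\begin{equation}\label{eq:start}
\rho(x_0,x_k)+\rho(x_0,x_{k+1})\leq C\,\frac{\delta+H}{E_k}.
\end{equation}

If $\delta\leq H$, the right side of (\ref{eq:start}) is at most $C\kappa^n$. Then (\ref{eq:goal}) follows from $\osc\beta_{x,y}=\rho(x,y)$.

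If $\delta>H$, let $l\in\{n,n+1\}$ and $W=W_{l-k}$. Then $W\geq W_{n-k}\geq E_n/E_k>Q/E_k$. So $\delta$ and the right side of (\ref{eq:start}) are both at most $C\delta W/Q$. By (\ref{eq:errors}) we have $\Lambda_l\leq C\eps\delta W$. On the other hand, $\rho(x_l,x_k)\geq c\,\delta W$ by Lemma~\ref{lem:escape}. Hence, if $Q$ is large enough,
\[
\rho(x_n,x_k)-\rho(x_k,x_0)\geq2\Lambda_n,\qquad
\rho(x_{n+1},x_{k+1})-\rho(x_{k+1},x_0)\geq2\Lambda_{n+1}.
\]
Lemma~\ref{lem:far} now gives (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
We have $g\circ f^n=\sum_jd^{-j-1}\varphi\circ f^{n+j}$ and $\kappa<d$. Writing $c_n=\int g\circ f^n\,d\omega_K$, we deduce from Proposition~\ref{prop:key} that
\begin{equation}\label{eq:L1}
\int|g\circ f^n-c_n|\,d\omega_K\leq C\kappa^n .
\end{equation}
Conjugating $F$ by $\gamma$ replaces $R_{F^n}$ and $\Gamma_F$ by their compositions with the isometry $\gamma$. It is therefore enough to estimate derivatives at $o$, for all $f$. By (\ref{eq:exact}),
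\[
V_n(x)-c_n=\int\bigl(g\circ f^n-c_n+\beta_{o,x}\circ f^n\bigr)\,e^{2[K:\RR]\beta_{o,x}}\,d\omega_K .
\]
Each derivative of $x\mapsto\beta_{o,x}(z)$ at $o$ is bounded independently of $z$. So (\ref{eq:L1}) bounds $|\nabla^pV_n(o)|$ by $C(d,\lambda,p)\,\kappa^n$. Dividing by $d^n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the estimates in Corollary~\ref{cor:main}]
(1) Let $\xi\in\Min(f^n)$ and $t=\rho(\xi,b_f)$. Then $|\nabla\Gamma_F(\xi)|\leq B_{n,1}$. On the geodesic from $b_f$ to $\xi$, Lemma~\ref{lem:Gamma} gives $\Gamma_F''(s)\geq\sigma_fe^{-2s}$. Integrating, we find $1-e^{-2t}\leq2B_{n,1}/\sigma_f$. If $4B_{n,1}\leq\sigma_f$, this yields $t\leq2B_{n,1}/\sigma_f$.

(2) We have $d^n\mu_f-(f^n)^*\omega=dd^c(g\circ f^n-c_n)$. Integrate by parts and apply (\ref{eq:L1}) with $K=\CC$.
\end{proof}

\section{Case Study: Degenerating Families}\label{sect:sharp}

It remains to prove the lower bounds. Suppose that $F_\eps$ are lifts of real maps of degree $D$, and that as $\eps\to0$,
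\[
F_\eps\to F_*=Y^{D-m}\,(X^m,Y^m),\qquad1\leq m<D .
\]
Then $F_\eps^n\to F_*^n=Y^{D^n-m^n}(X^{m^n},Y^{m^n})$. The logarithms of the norms converge in $L^1(\sigma_K)$, also after any fixed conjugation. Indeed, they converge almost everywhere and are bounded above. They are also bounded below by the logarithm of the modulus of the second component, which is bounded in $L^2(\sigma_K)$, as one sees by factoring it.

Along the geodesic $[\eta_A]$, the factor $Y^{D^n-m^n}$ contributes $-(D^n-m^n)A/2$ plus a constant to the integral defining $R_{F_*^n}$. The other factor contributes an even function of $A$. Hence
\[
\Delta_n(\eps):=D^{-n}\bigl(R_{F_\eps^n}([\eta_{-1}])-R_{F_\eps^n}([\eta_1])\bigr)\longrightarrow1-(m/D)^n\qquad(\eps\to0).
\]
We apply this to two families.

\begin{enumerate}
\item Let $f_\eps(z)=\eps z^d+z^{d-1}$, so that $D=d$ and $m=d-1$. The points $[\eta_{\pm1}]$ are at distance two, so
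\[
|\Delta_n(\eps)-\Delta_l(\eps)|\leq2(B_{n,1}+B_{l,1}).
\]
Let $\eps\to0$ and then $l\to\infty$. Since $B_{l,1}\to0$, we obtain $B_{n,1}\geq\frac12(1-1/d)^n$.

The same family shows that Corollary~\ref{cor:main}(2) is optimal for $d\geq3$. For $\phi(z)=(|z|^2-1)/(|z|^2+1)$, the integral of $\phi$ against $d^{-n}(f_\eps^n)^*\omega$ tends to $1-(1-1/d)^n$ as $\eps\to0$. Letting $n\to\infty$ in the corollary's uniform estimate shows that $\int\phi\,d\mu_{f_\eps}\to1$. So the error at time $n$ tends to $(1-1/d)^n$.

\item Let $d=2$ and $f_t(w)=t(w-t)(w-t^2)/w^2$, with $t=1/\eps$. Uniformly on compact subsets of $\CC$,
\[
\frac1{f_t(w)}=\frac{w^2}{t^4}\bigl(1+O(t^{-1})\bigr),\qquad
f_t^2(w)=t-\frac{w^2}{t}+O(t^{-2}),\qquad
f_t^3(w)=w^2+O(t^{-1}).
\]
Thus all eight poles of $f_t^3$ tend to $\infty$, and suitably normalized lifts of $f_t^3$ converge to $Y^6(X^2,Y^2)$. The argument in (1), applied to $f_t^3$ with $D=8$ and $m=2$, gives $B_{3n,1}\geq\frac12\,4^{-n}$.
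\end{enumerate}

This completes the proofs of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:main}.

\end{document}
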